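\documentclass[12pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\title[Generic weak complements and (T2)]
{Generic weak complements and the Coven--Meyerowitz condition (T2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kiss, Marshall, Matolcsi, and Somlai proved that if a tile of a finite
cyclic group has an unsupported cyclotomic divisor, then some dilation
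of it has a normalized nonnegative rational weak complement that
satisfies $(T1)$ but not $(T2)$. We give a short, self-contained proof
of their theorem, valid for every dilation factor $q\ge2$. We put a set
complement on one residue class modulo $q$ and a constant weight on the
others. After one generic perturbation, the only cyclotomic divisors
left are those forced by the tiling identity. The same formula gives
an explicit example of period $60$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Every tiling of the integers by translates of a finite set is periodic
(see D.~Newman~\cite{N1977}), and so comes from a factorization
$A\oplus B=\zz_M$. Identify $\zz_M$ with $\{0,\ldots,M-1\}$. In terms
of the \emph{mask polynomials} $A(X)=\sum_{a\in A}X^a$ and $B(X)$,
such a factorization reads
\[
 A(X)B(X)\equiv U_M(X)\mod (X^M-1),\qquad U_M(X)=\sum_{n=0}^{M-1}X^n.
\]
E.~Coven and A.~Meyerowitz~\cite{CM1999} showed that a finite set tiles
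the integers if the cyclotomic divisors of its mask obey two conditions,
$(T1)$ and $(T2)$, which are recalled in Section~\ref{sec:background}.
They also proved $(T1)$ for all tiles, and $(T2)$ for tiles whose size
involves at most two primes.

\begin{remark}
A proof of $(T2)$ for all tiles has been announced; see
J.~Prajapati~\cite{P2026}. Nothing below depends on it.
\end{remark}

Weak tiling, introduced by N.~Lev and M.~Matolcsi~\cite{LM2022}, allows
the translates to carry weights. A \emph{normalized nonnegative weak
complement} of $A\subset\zz_M$ is a function $f$ on $\zz_M$ with
\[
 f\ge0,\qquad f(0)=1,\qquad \one_A*f=\one_{\zz_M}.
\]
We identify $f$ with the polynomial $\sum_{n=0}^{M-1}f(n)X^n$.
G.~Kiss, C.~Marshall, M.~Matolcsi, and G.~Somlai~\cite{KMMS2026} showed
that a rational weak complement of a tile can satisfy $(T1)$ without
satisfying $(T2)$. They gave an example and a general construction,
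based on the unsupported divisors of G.~Kiss, I.~{\L}aba, C.~Marshall,
and G.~Somlai~\cite{KLMS2025}. The purpose of this note is to prove
both results more simply.

\subsection{A smaller counterexample}
The example in~\cite[Theorem~1.3]{KMMS2026} has period $180$. Its
statement is the case $q=6$ of the next theorem. The case $q=2$ gives
the tile $\{0,4,6,8,12\}\subset\zz_{60}$.

\begin{theorem}\label{thm:example}
Let $E=\{0,2,3,4,6\}$ and $q\ge2$. Then $qE$ is a tile of $\zz_{30q}$
satisfying $(T1)$ and $(T2)$. It has a normalized nonnegative rational
weak complement, given by \eqref{eq:example}, that satisfies $(T1)$,
fails $(T2)$, and is not positive definite.
\end{theorem}

The set $E$ realizes~\cite[Example~8.1]{KLMS2025}. It was used by
H.~Tan and Y.~Zhang~\cite{TZ2026} and then in~\cite{KMMS2026}.

\subsection{A construction for every dilation}
The general statement is as follows.

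\begin{theorem}\label{thm:main}
Let $A\oplus B=\zz_M$, and let $N=s_1\cdots s_k$ divide $M$, where
$k\ge2$ and $s_1,\ldots,s_k>1$ are powers of distinct primes. Assume
that
\[
 \Phi_N\mid A(X),\qquad \Phi_{s_i}\nmid A(X)\quad(1\le i\le k).
\]
Then for every integer $q\ge2$ there is $P\in\qq[X]$, of degree less
than $qM$, such that:
\begin{enumerate}[(1)]
\item $P$ has nonnegative coefficients, $P(0)=1$, and
\[
 A(X^q)P(X)\equiv U_{qM}(X)\mod (X^{qM}-1);
\]
\item $(T1)$ holds for $P$, and $(T2)$ does not;
\item the denominators of the coefficients of $P$ divide a power of $M$;
\item $qA$ is a tile of $\zz_{qM}$ with $|A|$ elements, and $(T2)$
holds for $qA$ exactly when it holds for $A$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{KMMS2026} (Theorem~4.2, summarized in
Theorem~1.4) has the same hypotheses. It gives (1)--(4) for some $q$
that is $1$ or a power of a prime divisor of $N$. We recover it by
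taking $q$ to be any prime divisor of $N$. The value $q=1$ cannot be
allowed in Theorem~\ref{thm:main}, by~\cite[Theorem~1.5]{KMMS2026}.

We keep one idea from~\cite{KMMS2026}, which in turn builds
on~\cite[Section~10.2]{KLMS2025}: after dilation, a signed function
annihilated by the tile can be added on the layer $1\bmod q$ without
affecting the origin. In~\cite{KMMS2026}, that function is a cuboid
filter. Its negative values are absorbed by the autocorrelation of a
complement made of more than $2^{k-1}M/N$ suitably translated layers.
A second perturbation, analyzed modulo an odd prime, removes the
cyclotomic divisors whose orders do not divide the period. The case
$\Phi_N\nmid B$ is treated separately.

Two observations replace all of these steps. First, the normalization
concerns only the layer through the origin. Every other layer can carry
the constant weight $1/|A|$, which absorbs any small perturbation.
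Second, there is no need to remove one chosen zero while tracking the
others. Perturbing by a generic multiple of
$(X^M-1)/\gcd(A(X),X^M-1)$ removes every cyclotomic divisor that the
tiling identity does not force, whether or not its order divides the
period. The remaining ingredients are the elementary arguments
of~\cite[Lemmas~1.4 and~2.1]{CM1999}, which we give in full.

We claim nothing about the existence of positive-definite complements
failing $(T2)$. For recent work on positive-definite weak tilings, see
S.~Fan and G.~Kiss~\cite{FK2026}.

\subsection*{Organization}
Section~\ref{sec:background} fixes notation and recalls the effect of
dilation. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:construction}, and Theorem~\ref{thm:example} in
Section~\ref{sec:example}.

\section{Mask polynomials, tiling conditions, and dilation}
\label{sec:background}

\subsection{The conditions \texorpdfstring{$(T1)$ and $(T2)$}{(T1) and (T2)}}
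The cyclotomic polynomial $\Phi_d\in\zz[X]$ is the minimal polynomial
of each primitive $d$th root of unity and has degree $\varphi(d)$.
We have $U_D=\prod_{1<d\mid D}\Phi_d$, and $\Phi_{p^a}(1)=p$ for $p$
prime and $a\ge1$.

\begin{definition}[E.~Coven and A.~Meyerowitz~\cite{CM1999}]
Given $0\ne Q\in\qq[X]$, write $S_Q$ for the set of prime powers $s>1$
with $\Phi_s\mid Q$, and put $\pi(Q)=\prod_{s\in S_Q}\Phi_s(1)$.
The two conditions are:
\begin{enumerate}[(T1)]
\item $Q(1)=\pi(Q)$;
\item $\Phi_{t_1\cdots t_m}\mid Q$ for all $m\ge1$ and all powers
$t_1,\ldots,t_m\in S_Q$ of distinct primes.
\end{enumerate}
\end{definition}

The elements of $S_Q$ need not divide any given period, so these are
the conditions called \emph{ordinary} in~\cite{KMMS2026}. Note that
\begin{equation}\label{eq:pi}
 \pi(U_D)=D,\qquad\text{and}\qquad
 \pi(Q)\le Q(1)\quad\text{if }Q\in\zz[X]\text{ and }Q(1)>0.
\end{equation}
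The inequality holds because the monic polynomial
$\prod_{s\in S_Q}\Phi_s$ divides $Q$ in $\zz[X]$.

\subsection{Dilation}
Fix $q\ge2$. For $A\subset\zz_M$, the set $qA\subset\zz_{qM}$ has $|A|$
elements and mask $A(X^q)$. For $n\ge1$ put
\[
 n'=n\prod_{p\mid n}p^{v_p(q)},
\]
where $v_p(q)$ is the exponent of the prime $p$ in $q$. Then
$n'\mid qn$, the numbers $n$ and $n'$ have the same prime divisors, and
$(mn)'=m'n'$ for coprime $m,n$. If a root of unity has order $n'$, its
$q$th power has order $n'/\gcd(n',q)=n$. Hence
\begin{equation}\label{eq:dilation}
 \Phi_{n'}\mid A(X^q)\quad\Longleftrightarrow\quad\Phi_n\mid A(X).
\end{equation}

\begin{lemma}[cf.~E.~Coven and A.~Meyerowitz, {\cite[Lemma~1.4]{CM1999}}]
\label{lem:dilation}
If $A\oplus B=\zz_M$, then $qA\oplus C=\zz_{qM}$ with
$C=qB+\{0,\ldots,q-1\}$. Moreover, $S_{qA}=\{s':s\in S_A\}$, and $qA$
satisfies $(T2)$ if and only if $A$ does.
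\end{lemma}
\begin{proof}
The sums in $qA+qB$ cover each multiple of $q$ in $\zz_{qM}$ once,
which gives the tiling. A prime power that is not of the form $s'$
divides $q$, and $A(X^q)$ takes the value $|A|\ne0$ at roots of unity
of that order. So \eqref{eq:dilation} gives the formula for $S_{qA}$.
The last assertion is then \eqref{eq:dilation} with $n=t_1\cdots t_m$,
for powers $t_i\in S_A$ of distinct primes.
\end{proof}

\section{A construction with constant layers}\label{sec:construction}

Let $A$, $B$, $N$, and $q$ be as in Theorem~\ref{thm:main}, and put
$D=qM$. Translating $B$, we may assume that $0\in B$.

\subsection{Removing all unforced divisors}
If $Q\in\qq[X]$ solves
\begin{equation}\label{eq:tiling}
 A(X^q)Q(X)\equiv U_D(X)\mod (X^D-1),
\end{equation}
then $Q(1)=D/|A|$ and $U_D\mid A(X^q)Q(X)$. Call an order $d$
\emph{forced} if
\[
 d>1,\qquad d\mid D,\qquad \Phi_d\nmid A(X^q).
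\]
For such $d$, the polynomial $\Phi_d$ divides every solution of
\eqref{eq:tiling}. We construct a solution with no other cyclotomic
divisors. Using the monic greatest common divisor, let
\[
 R(X)=\frac{X^M-1}{\gcd(A(X),X^M-1)}\in\zz[X].
\]
The roots of $R$ are exactly the $M$th roots of unity at which $A$ does
not vanish, and $\deg R<M$ because $\Phi_N\mid A$. Define
\begin{equation}\label{eq:P}
 G(X)=B(X^q)+\frac{U_q(X)-1}{|A|}\,U_M(X^q),\qquad
 P_\varepsilon(X)=G(X)+\varepsilon XR(X^q).
\end{equation}

\begin{proposition}\label{prop:generic}
For every sufficiently small rational $\varepsilon>0$:
\begin{enumerate}[(i)]
\item $P_\varepsilon$ has nonnegative coefficients,
$\deg P_\varepsilon<D$, and $P_\varepsilon(0)=1$;
\item $P_\varepsilon$ solves \eqref{eq:tiling};
\item $\Phi_d\mid P_\varepsilon$ if and only if $d$ is forced.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The second summand of $G$ has coefficient $1/|A|$ at each exponent
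$n<D$ with $q\nmid n$, and has no other terms. Since $q\ge2$ and
$\deg R<M$, only these exponents occur in $XR(X^q)$. Their coefficients
stay positive for small $\varepsilon$, and
$P_\varepsilon(0)=B(0)=1$.

(ii) Modulo $X^M-1$ we have $AB\equiv U_M$, $AU_M\equiv|A|U_M$, and
$AR\equiv0$. Replacing $X$ by $X^q$ gives, modulo $X^D-1$,
\[
 A(X^q)P_\varepsilon(X)\equiv
 U_M(X^q)+(U_q(X)-1)U_M(X^q)=U_D(X).
\]

(iii) By (ii), $\Phi_d\mid P_\varepsilon$ for every forced $d$, and
$P_\varepsilon(1)\ne0$. Let $\zeta$ be a root of unity whose order
$d>1$ is not forced. Then $(\zeta^q)^M\ne1$ or $A(\zeta^q)=0$, and in
either case $R(\zeta^q)\ne0$. Therefore
\[
 P_\varepsilon(\zeta)=G(\zeta)+\varepsilon\zeta R(\zeta^q)
\]
vanishes for at most one $\varepsilon$. As $P_\varepsilon$ is nonzero
of degree less than $D$, only the finitely many $d$ with $\varphi(d)<D$
need be considered. Thus only finitely many values of $\varepsilon$
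are excluded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $P=P_\varepsilon$ with $\varepsilon=M^{-j}$, where $j$ is large
enough for Proposition~\ref{prop:generic} to apply. This gives (1) and
the degree bound. Part (3) follows from \eqref{eq:P}, since $|A|$
divides $M$, and (4) follows from Lemma~\ref{lem:dilation}.
It remains to prove (2).

\smallskip\noindent\emph{Condition $(T1)$.}
The mask of the set $C$ in Lemma~\ref{lem:dilation} solves
\eqref{eq:tiling}, and every element of $S_P$ is forced. Hence
$S_P\subseteq S_C$. From $U_D\mid A(X^q)P(X)$ and \eqref{eq:pi} we get
\[
 D=\pi(U_D)\le\pi(A(X^q))\,\pi(P)\le|A|\,\pi(P)
 \le|A|\,\pi(C)\le|A|\,|C|=D.
\]
Equality holds throughout, so $\pi(P)=D/|A|=P(1)$.

\smallskip\noindent\emph{Failure of $(T2)$.}
The numbers $s_1',\ldots,s_k'$ are powers of distinct primes and divide
$D$. By \eqref{eq:dilation} and the hypothesis, each of them is forced,
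while their product $N'$ is not. Thus $s_1',\ldots,s_k'\in S_P$, but
$\Phi_{s_1'\cdots s_k'}\nmid P$. \qed

\section{Counterexamples of period 60 and 180}\label{sec:example}

We now specialize \eqref{eq:P} and give an explicit value of
$\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{The tile.}
The set $E$ is a complete residue system modulo $5$, so
$E\oplus\{0,5,\ldots,25\}=\zz_{30}$. Also $E(X)=\Phi_5(X)\Phi_6(X)$,
so the hypotheses of Theorem~\ref{thm:main} hold with $N=6$.
By Lemma~\ref{lem:dilation}, $qE$ is a five-element tile and $S_{qE}$
consists of one power of $5$. It therefore satisfies $(T1)$ and $(T2)$.

\smallskip\noindent\emph{The weak complement.}
Here $R(X)=(X^{30}-1)/E(X)$. Its coefficients, in degrees $0$ to $24$,
are
\[
 -1,0,1,1,0,-2,-1,1,2,1,-2,-2,0,2,2,-1,-2,-1,1,2,0,-1,-1,0,1,
\]
and their absolute values sum to $28$. With $\varepsilon=1/150$,
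formula \eqref{eq:P} becomes
\begin{equation}\label{eq:example}
 P(X)=U_6(X^{5q})+\frac{U_q(X)-1}{5}\,U_{30}(X^q)+\frac{XR(X^q)}{150}.
\end{equation}
Part (ii) of Proposition~\ref{prop:generic} holds for any
$\varepsilon$, and (i) holds since $2/150<1/5$. For (iii), it suffices
to show that $P(\zeta)=0$ at a root of unity implies $R(\zeta^q)=0$.
We use the classical norm argument. If $P(\zeta)=0$, then
\[
 \zeta R(\zeta^q)/30=-5G(\zeta)\in\zz[\zeta].
\]
All conjugates of this algebraic integer have modulus at most $28/30$.
Its norm is an integer of modulus less than one, so $R(\zeta^q)=0$.

The proof of Theorem~\ref{thm:main}(2) used only (i)--(iii). Hence $P$
satisfies $(T1)$ and fails $(T2)$ at order $6'$. For $q=2$ we have
$P(1)=12$, $S_P=\{2,3,4\}$, and $\Phi_{12}\nmid P$. For $q=6$ we have
$P(1)=36$, $S_P=\{2,3,4,9\}$, and $\Phi_{36}\nmid P$.

\smallskip\noindent\emph{Failure of positive definiteness.}
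As in~\cite{KMMS2026}, we compare opposite points. Let $f$ be the
coefficient function of $P$ on $\zz_{30q}$. Since $R(0)=-1$ and
$XR(X^q)$ has degree $24q+1<30q-1$, we have $f(1)=1/5-1/150$ and
$f(-1)=1/5$. A real function with nonnegative Fourier transform is
even, so $f$ is not positive definite.
\end{proof}

\end{document}
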